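# The maximum spectral radius of diameter-2-critical graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is diameter-2-critical if it has diameter two and deleting any edge increases its diameter. The Murty–Simon conjecture, recently proved by Das and Fox, says that the balanced complete bipartite graph has the most edges among such graphs. Lou and He asked whether edge-extremal problems on critical graphs have spectral analogues. We show that for diameter-2-critical graphs the analogue fails by a constant factor, and we find what replaces it. The maximum spectral radius of such a graph on $n$ vertices is
$$\frac{1+2\sqrt2}{7}\,(n-1-\sqrt2)+O(1/n)\approx 0.5469\,n .$$
We also prove a stability theorem and describe the extremal graphs for large $n$. They contain a clique of linear order and have only about $0.162n^2$ edges.

**Keywords:** diameter-2-critical graph; spectral radius; Murty–Simon conjecture

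**AMS Classification:** 05C50, 05C35, 05C12

## 1 Introduction

The *diameter* of a connected graph is the largest distance between two of its vertices. A graph is *diameter-2-critical* if its diameter is two and the deletion of any edge leaves two vertices with no path of length at most two between them. Complete bipartite graphs on at least three vertices are examples, but such graphs may also contain many triangles.

The main edge-extremal question on these graphs is the Murty–Simon conjecture (see [1, 11]). It states that a diameter-2-critical graph of order $n$ has at most $\lfloor n^2/4\rfloor$ edges, with equality only for $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$. In 1987, Fan [5] proved the bound for $n\le24$ and $n=26$. In 1992, Füredi [6] proved the conjecture for large $n$. Very recently, Das and Fox [3] proved it for all $n$.

Let $\rho(G)$ be the *spectral radius* of $G$, the largest eigenvalue of its adjacency matrix $A(G)$. Graphs that maximize $\rho$ often maximize the number of edges as well. This holds for $K_{r+1}$-free graphs [9], and Wang, Kang and Xue [13] proved it for a wide class of forbidden subgraphs.

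Less is known for *$P$-critical* graphs, which have a property $P$ and lose it when any edge is deleted. Chen and Guo [2] treated minimally 2-(edge)-connected graphs, and Fan, Goryainov and Lin [4] treated minimally 3-connected graphs. Lou and He [8] showed that, for every $k\ge3$ and large $n$, the edge-extremal graph $K_{k,n-k}$ also has the largest spectral radius among minimally $k$-(edge)-connected graphs. See [14] for a further variant. Lou and He then raised the following question.

**Problem 1.1** ([8]). *Given a property $P$, does the edge-extremal problem for $P$-critical graphs have a spectral analogue?*

For the property of having diameter two, this becomes the spectral Murty–Simon problem, on which we know of no earlier result.

**Problem 1.2.** *Which diameter-2-critical graphs of order $n$ have the largest spectral radius?*

Let $k\ge2$ and $n>2k$. The graph $S_{n,k}$ consists of a clique $K=\{v_1,\dots,v_k\}$, an independent set $I$ of size $n-2k$ joined to all of $K$, and pendant edges $v_1w_1,\dots,v_kw_k$. The graph $F_{n,k}$ arises from $S_{n-1,k}$ by adding a vertex $z$ adjacent to $w_1,\dots,w_k$ and $v_1$.

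This is a variant of the construction with which Loh and Ma [7] disproved a conjecture of Caccetta and Häggkvist [1] on edge-degrees. They link the vertices $w_i$ by a sparse random graph, where we use one vertex. The graph $F_{n,k}$ is diameter-2-critical, and already $\rho(F_{30,11})>15=\rho(K_{15,15})$. Put
$$\gamma=\frac1{2\sqrt2-1}=\frac{1+2\sqrt2}{7}=0.54691\ldots$$

**Theorem 1.1.** *Every diameter-2-critical graph $G$ of order $n$ satisfies $\rho(G)\le(\gamma+o(1))n$.*

Graphs that nearly attain this bound have essentially one shape.

**Theorem 1.2.** *If $G$ is diameter-2-critical of order $n$ and $\rho(G)\ge(\gamma-o(1))n$, then $G$ differs in $o(n^2)$ edges from $S_{n,k}$, where $k=(\frac{4+\sqrt2}{14}+o(1))n$.*

Our main result solves Problem 1.2 for large $n$, and gives a negative answer to Problem 1.1 for diameter two.

**Theorem 1.3.** *For sufficiently large $n$, every diameter-2-critical graph of order $n$ with maximum spectral radius is isomorphic to $F_{n,k}$ for some $k=\frac{4+\sqrt2}{14}n+O(1)$. The maximum equals $\gamma(n-1-\sqrt2)+O(1/n)$.*

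The proof borrows three ideas. We use the triangle removal lemma as Füredi [6] did. We partition the vertices by means of a critical independent set (cf. [15]). We also delete vertices with small eigenvector entries, as Nikiforov [10] did. The main new step is the weighted count in Lemma 3.4. Because of the removal lemma our threshold for $n$ is very large, which leaves the following problem.

**Problem 1.3.** *From which order on is some $F_{n,k}$ extremal?*

In Section 2 we reduce diameter-2-critical graphs to a class that is closed under suitable deletions. In Section 3 we prove Theorems 1.1–1.3.

## 2 Structural properties

We write $|G|$ for the order of $G$, $N(v)$ for the neighbourhood of $v$, and $G[X]$ for the subgraph induced by $X$. Two distinct vertices are *separated* if they have no common neighbour. An arc $u\to v$ has *tail* $u$ and *head* $v$. The out- and in-neighbourhoods of $v$ are $N^+(v)$ and $N^-(v)$.

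A vertex $w\notin N(u)\cup\{u\}$ is a *witness* of $u\to v$ if $N(u)\cap N(w)=\{v\}$. In a diameter-2-critical graph, every edge that lies in a triangle has an orientation with a witness. Suppose that some edges are oriented and each arc is labelled with one of its witnesses. Then:

- **(W1)** Arcs with a common tail have different labels.
- **(W2)** If $u\to v$ has label $w$, then no vertex of $N^+(v)$ is the tail of an arc labelled $w$.

For (W2), note that such a vertex $u'$ would have $v\in N(u')\cap N(w)$, so its arc would be $u'\to v$. We write $T_w$ for the set of tails of the arcs labelled $w$.

**Lemma 2.1.** *For $k\ge2$ and $n\ge2k+2$, the graph $F_{n,k}$ is diameter-2-critical.*

*Proof.* The diameter is clearly two. Let $u\in I$ and $i\ne j$. Each of the paths $uv_iw_i$, $uv_1z$, $w_izw_j$ and, for $j\ne1$, $v_jv_iw_i$ is the only path of length at most two between its ends. These paths cover all edges. ∎

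**Lemma 2.2** (Ruzsa and Szemerédi [12]). *A graph of order $n$ with $o(n^3)$ triangles can be made triangle-free by deleting $o(n^2)$ edges.*

A *system* is a graph $H$ with a partition $V(H)=A\cup B\cup C$, an orientation of $H[A]$, and a label in $B$ on each arc, satisfying the following conditions.

- **(S1)** If $u\in T_w$, then $u$ and $w$ are nonadjacent and separated.
- **(S2)** The labels satisfy (W1) and (W2).
- **(S3)** There is an injection $p:B\to A$ with each $w$ separated from $p(w)$.
- **(S4)** The set $C$ is partitioned into separated pairs and *odd cycles*. Here an odd cycle is a cyclic sequence of odd length at least three in which consecutive vertices are separated.

**Lemma 2.3.** *Every diameter-2-critical graph $G$ of order $n$ becomes a system after the deletion of $o(n^2)$ edges.*

*Proof.* Assign a pair of vertices to each edge $uv$. If $uv$ lies in no triangle, take $\{u,v\}$. Otherwise orient it, say as $u\to v$, with a witness $w$, and take $\{u,w\}$. Each assigned pair has at most one common neighbour and serves at most two edges.

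Take three copies $V_1,V_2,V_3$ of $V(G)$. Join $V_2$ to $V_1\cup V_3$ according to $G$, and join $V_1$ to $V_3$ according to the assigned pairs. This graph has at most $n^2$ triangles, so Lemma 2.2 applies. Delete from $G$ every edge for which a copy of the edge or of its pair was removed. We lose $o(n^2)$ edges, and the pairs of the remaining edges are separated. Let $D$ be the graph formed by these pairs.

Choose an independent set $A$ of $D$ that maximizes $|A|-|N_D(A)|$. Put $B=N_D(A)$, and let $C$ be the set of remaining vertices. Every remaining edge inside $A$ has its witness in $B$, which gives (S1) and (S2). For $X\subseteq B$, comparing $A$ with $A\setminus N_D(X)$ shows that $|N_D(X)\cap A|\ge|X|$. Hall's theorem gives (S3).

For $X\subseteq C$, let $X_0$ be the set of isolated vertices of $D[X]$. Comparing $A$ with $A\cup X_0$ gives $|N_D(X_0)\cap C|\ge|X_0|$, and hence $|N_D(X)\cap C|\ge|X|$. So there is a permutation of $C$ that maps each vertex to a $D$-neighbour. Splitting its even cycles into pairs gives (S4). ∎

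## 3 Spectral extremal results

For a graph $H$ with $\rho=\rho(H)>0$, let $x$ be a nonnegative eigenvector for $\rho$. We write
$$\int_X f=\frac1\rho\sum_{v\in X}f(v),\qquad \mu(X)=\int_Xx,$$
so that $x_v=\mu(N(v))$. The *cost* of deleting a vertex set $Z$ and a set $E'$ of edges of $H-Z$ is
$$\ell=\sum_{v\in Z}x_v^2+\frac2\rho\sum_{uv\in E'}x_ux_v .$$

**Lemma 3.1.** *If $\ell<\|x\|^2$, then $\rho(H-Z-E')\ge\rho-\rho\ell/(\|x\|^2-\ell)$.*

*Proof.* Let $x'$ be the restriction of $x$ to $H-Z$. Then $x'^TA(H-Z-E')x'\ge\rho\|x'\|^2-\rho\ell$ and $\|x'\|^2\ge\|x\|^2-\ell$. ∎

Put $\lambda(n)=\gamma(n-\sqrt2)$.

**Lemma 3.2.** *We have $\rho(S_{n,k})\le\lambda(n)+O(1/n)$ and $\rho(F_{n,k})\le\lambda(n-1)+O(1/n)$. Both bounds are attained up to $O(1/n)$ exactly when $k=\frac{4+\sqrt2}{14}n+O(1)$.*

*Proof.* The eigenvalue equations of $S_{n,k}$ give $\rho^2-(k-1)\rho=k(n-2k)+1$, that is,
$$\rho^2+\rho-1=\tfrac18(n+\rho)^2-2\big(k-\tfrac14(n+\rho)\big)^2.$$
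This proves the claims for $S_{n,k}$. If $\rho(F_{n,k})\ge n/2$, then the entries at $w_1,\dots,w_k,z$ are $O(1/n)$ times the largest entry. By Lemma 3.1, deleting $z$ lowers $\rho$ by $O(1/n)$. ∎

Fix $L=1.8285$, which is slightly larger than $1/\gamma$. We first isolate a numerical estimate.

**Lemma 3.3.** *There is a constant $c\in(0,0.09)$ with the following property. Let $m,y\ge0$ and $0\le\varepsilon\le1$ satisfy*
$$\begin{gathered}1\le m+y\le Lm,\qquad m+\varepsilon y\le1,\\ \varepsilon(2-m-y)\ge0.1715,\qquad m(0.8464+0.24\varepsilon)\ge0.25+0.75y.\end{gathered}\tag{1}$$
*Then $y\le0.648$. Suppose further that*
$$\varepsilon\le g\le1,\qquad 0\le s\le\min\{y,\,1-m+y(g-\varepsilon)\},\qquad \tfrac12(m^2-y^2)\le h\le(y+c)g .$$
*Put $E=\varepsilon y$ and $\kappa=1-h/\max\{E+h,\,E/(1-E)\}$. Then $ys(\kappa+c)\le\varepsilon(1-h/g)$.*

*Proof.* By (1), we have $\varepsilon\ge0.1715$, $m\ge1/L$ and $y\le0.8285m$. Put $\beta=m+y-1$, $m_0=0.2715+0.8145y$ and $\varepsilon'=\min\{\varepsilon,0.31\}$.

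If $\varepsilon\le0.31$, then (1) gives $m\ge m_0$, and hence $1.8145y+0.1715/\varepsilon\le1.7285$. This implies $y\le0.648$. By the AM–GM inequality it also implies $y\le2.41\varepsilon$ and $y\le\varepsilon+0.338$. If $\varepsilon>0.31$, then $y\ge0.648$ would give
$$m(0.8464+0.24\varepsilon)\le(1-0.648\varepsilon)(0.8464+0.24\varepsilon)<0.736,$$
contrary to (1). Thus in all cases
$$y\le0.648,\qquad \varepsilon'\ge\max\{y/2.41,\ y-0.338\}.\tag{2}$$

Put $h_0=(m^2-y^2)/2$, which is positive and at least $0.228y^2$. By compactness, it suffices to prove $ys\kappa<\varepsilon(1-h/g)$ for $h_0\le h\le yg$.

Suppose first that $h<E^2/(1-E)$. Then $y^2\le\varepsilon$, since otherwise $E^2/(1-E)\le y^6/m\le0.8285y^5<h_0$. Moreover $E/(1-E)\le\varepsilon y/m<g$, so $\kappa<1-h/g$. The claim follows.

Otherwise $\kappa=E/(E+h)$, and the claim reads
$$ys<\Phi(h):=(\varepsilon+h/y)(1-h/g).$$
The function $\Phi$ is concave. So it suffices to check this at $h=yg$ and at some $h_1\in[0,h_0]$, with equality allowed if $h_1=0$.

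*The point $h=yg$.* We need $ys<(1-y)(\varepsilon+g)$. By linearity, only the pairs $(g,s)=(\varepsilon,1-m)$ and $(\varepsilon+\beta/y,\,y)$ matter. For the first pair, use (2) and $1.205m-y\ge0.3765m>0.205$. For the second, it suffices that
$$(1-y)(y/1.205+\beta/y)-y^2>0 .$$
This is clear for $y<1/2.205$. For $1/2.205\le y\le0.648$, use $\beta\ge2.207y-1$. The resulting function of $y$ is concave and is positive at both ends.

*The point $h_1$.* If $y^2\le\varepsilon$, take $h_1=0$. So let $y^2>\varepsilon$. Then $y>0.414$ and $t:=\varepsilon-\varepsilon'<0.11$. By (1), we have $m\ge m_0-0.21t$ and $m^2\ge m_0^2-0.34t$. Since $m_0^2-y^2\ge0.336y$ on $[0,0.648]$, we may take $h_1=0.168y-0.17t$. Then
$$\Phi(h_1)\ge(\varepsilon'+0.168)(1-0.168y/g'),\qquad g'=\varepsilon'+\max\{s-1+m_0,\,0\}/y .$$
The right side is constant for $s\le1-m_0$ and concave for larger $s$. At $s=1-m_0$ it exceeds $0.2$, while $ys<0.17$.

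At $s=y$ we have $g'/y\ge0.41+1.8145/y-0.7285/y^2$, which increases with $y$. This and (2) give the following lower bounds.

| range of $y$ | $1-0.168y/g'$ | $\varepsilon'+0.168$ |
|---|---|---|
| $[0.414,\,0.5]$ | $0.69$ | $y/2.41+0.168$ |
| $[0.5,\,0.59]$ | $0.85$ | $y/2.41+0.168$ |
| $[0.59,\,0.648]$ | $0.879$ | $y-0.17$ |

In each row the product exceeds $y^2$ at both ends of the range, and hence throughout. ∎

We now simplify systems. A nonempty set $X\subseteq B$ is *tight* if $p(X)$ contains every vertex of $A$ that is separated from some vertex of $X$. All arcs labelled in such a set $X$ have their tails in $p(X)$. So moving the pairs $\{w,p(w)\}$, $w\in X$, to $C$ gives another system on the same graph.

If there is no tight set, each of the following deletions gives a system:

- a vertex of $A$, where $p$ is chosen again by Hall's theorem;
- a vertex of $B$, together with the arcs it labels;
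- a pair of $C$;
- a vertex of an odd cycle of $C$.

Put $m=\|x\|/\sqrt{L\rho}$. A deletion is *cheap* if its cost is less than $m^2$ per deleted vertex. A system is *reduced* if it has no tight set and, for some choice of $x$, no cheap deletion.

**Lemma 3.4.** *If $H$ is a reduced system with $|H|\le L\rho$, then $\rho\le\gamma|H|$.*

*Proof.* Let $V=V(H)$.

**Step 1: the entries of $x$.** The Cauchy–Schwarz inequality gives $m\ge\mu(V)/L>\mu(V)/2$. The entries of two separated vertices sum to at most $\mu(V)$. So an odd cycle would contain a vertex that is cheap to delete, and $C$ consists of pairs.

Let $C'$ contain the vertex with the larger entry from each pair, and put $C''=C\setminus C'$. Put $A^+=A\cup C'$ and $B^+=B\cup C''$, and extend $p$ to $B^+$ along the pairs. Every entry on $A^+$ is at least $m$. Scale $x$ so that $\mu(A^+)=1$, and put
$$a=|A^+|/\rho,\quad b=|B^+|/\rho,\quad \varepsilon=1-b,\quad \beta=\mu(B^+),\quad y=1+\beta-m .$$
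Every $w\in B^+$ has $x_w\le y<m\le x_{p(w)}$. No vertex is adjacent to both $w$ and $p(w)$, so all entries are at most $\mu(A^+)=1$. It follows that $a\ge1$ and $\varepsilon>0$. Also $y>0$, because $Lm^2\le1+\beta$.

We verify (1). The first condition is already known, and the second says that $\beta\le by$. Summing $x$ over the pairs $\{w,p(w)\}$ and over the rest of $A^+$ gives $1+\beta\le b(1+\beta)+a-b$. As $a+b\le L$, this yields the third condition. The fourth follows from
$$(1+\tfrac34\beta)^2\le Lm^2\big(a+\tfrac9{16}b\big)\le Lm^2\big(L-\tfrac7{16}b\big)\le m^2(1.5964+0.24\varepsilon)^2 .$$

**Step 2: the vertices of $A$.** Put $E=\varepsilon y$, and let $\delta_v=1-x_v$ for $v\in A^+$. For $v\in A$, put
$$\mu_B(v)=\mu(N(v)\cap B),\qquad \theta_v=\mu(A\setminus N(v)),\qquad g_v=\mu(A\setminus N^+(v)).$$
Since $\mu(N(v)\cap C)\le\mu(C')$, we have
$$\theta_v\le\delta_v+\mu_B(v).\tag{3}$$
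Let $z\in A$ be equal or adjacent to $v$. The labels of the arcs leaving $v$ are distinct, and by (S1) none of them is adjacent to $z$. Hence
$$g_v\ge1-\frac{|C'|+|B\setminus N(z)|}{\rho}\ge\varepsilon+\frac{\mu_B(z)}y.\tag{4}$$
Define
$$\sigma_v=\frac{\mu(N^-(v))}{g_v}=1-\frac{\theta_v}{g_v},\qquad e_v=\frac{E-\delta_v}{E+\mu_B(v)} .$$
By (3), and by (4) with $z=v$,
$$x_v-b-\varepsilon\sigma_v=\frac{\varepsilon\theta_v}{g_v}-\delta_v\le e_v\,\mu_B(v).\tag{5}$$

**Step 3: the vertices of $B$.** Fix $w\in B$, and put $S_w=N(w)\cap A$, $s_w=\mu(S_w)$ and $h_w=\mu(T_w)$. We drop the subscript $w$ where no confusion arises. Deleting $w$ costs at most $y^2+2h$, so $h\ge(m^2-y^2)/2>0$.

Among the arcs labelled $w$, choose $u\to v$ with $g_v$ smallest, and call this value $g=g(w)$. By (W2) we have $h\le g$. We claim that
$$x_w\int_{z\in S}(e_z+cx_z)\le\varepsilon\Big(1-\frac hg\Big).\tag{6}$$

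A vertex $z\in S$ has no neighbour in $T_w$, so $\delta_z+\mu_B(z)\ge h$ by (3). If $\delta_z<E$, it follows that
$$\frac{e_z}{x_z}\le\frac{E}{E+\mu_B(z)}\le\frac Eh,\qquad \frac{e_z}{x_z}\le\frac{E-\delta_z(1-E)}{E+\max\{h-\delta_z,0\}}\le\kappa .$$
For the last inequality, the fraction is monotone for $0\le\delta_z\le h$ and decreasing afterwards, and $\kappa$ is the larger of its values at $0$ and $h$. If $\delta_z\ge E$, then $e_z\le0$, so both bounds hold trivially.

**Case 1: $h\le(y+c)g$.** We have $s\le x_w\le y$. The vertex $u$ has no neighbour in $S$, so (3) and (4) give $s\le\theta_u\le1-m+y(g-\varepsilon)$. The left side of (6) is at most $ys(\kappa+c)$, and Lemma 3.3 applies.

**Case 2: $h>(y+c)g$.** If $z\in S\cap N(v)$, then (4) gives $E+\mu_B(z)\le yg$. Hence $\delta_z-E\ge h-yg>cg$ and $e_z\le-c$. Such vertices contribute nothing positive to (6).

By (S1) and (W2), the sets $S\setminus N(v)$ and $T_w$ are disjoint subsets of $A\setminus N^+(v)$. So $\mu(S\setminus N(v))\le g-h$. The left side of (6) is therefore at most
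$$y(E/h+c)(g-h)\le y(\varepsilon/g+c)(g-h)\le\varepsilon(1-h/g),$$
where we used $y\le0.648$, $\varepsilon/g\ge0.1715$ and $c<0.09$. This proves (6).

**Step 4: summation.** Grouping the arcs by their labels gives
$$\int_A\sigma_v\le\int_B\frac{h_w}{g(w)}\le\frac{|B|}\rho .$$
Also $\int_Ae_v\mu_B(v)=\int_{w\in B}x_w\int_{z\in S_w}e_z$. Now sum (5) over $A$, use $x_v\le b+\varepsilon$ on $C'$, and apply (6). We obtain $1=\mu(A^+)\le ab+\varepsilon b-c\int_Bx_ws_w$, that is,
$$1+c\int_Bx_ws_w\le b(1+a-b)=\tfrac18(1+a+b)^2-2\big(b-\tfrac14(1+a+b)\big)^2.\tag{7}$$
Hence $|H|/\rho=a+b\ge2\sqrt2-1$. ∎

Fix constants $1/L<\gamma'<\gamma''<\gamma$.

**Lemma 3.5.** *Let $H_0$ be a system of large order $n$ with $\rho(H_0)\ge\gamma''n$. Then some reduced system $H$ with $|H|\le L\rho(H)$ arises from $H_0$ by deleting $t$ vertices and at most $2tn$ edges, where*
$$\rho(H_0)\le\rho(H)+\gamma't\le\gamma n-(\gamma-\gamma')t .$$
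*In particular, every system of large order $n$ has spectral radius at most $\gamma n$.*

*Proof.* Move tight sets to $C$ and perform cheap deletions for as long as possible. While $\rho$ is large, Lemma 3.1 shows that a cheap deletion lowers $\rho$ by at most $\gamma'$ per vertex. Hence the current system $H$ always satisfies $\rho(H)-\gamma'|H|\ge(\gamma''-\gamma')n$. So $\rho(H)$ stays large and $|H|\le L\rho(H)$. Apply Lemma 3.4 to the final system. ∎

**Proof of Theorem 1.1.** Deleting $o(n^2)$ edges changes the spectral radius by $o(n)$. Apply Lemmas 2.3 and 3.5. ∎

From now on, $G$ is a diameter-2-critical graph of order $n$ with $\rho(G)\ge(\gamma-o(1))n$. Put $q=1/\sqrt2$.

**Lemma 3.6.** *There are disjoint sets $K_0,I_0$ of sizes $(q+o(1))\rho(G)$ and $(\sqrt2-1+o(1))\rho(G)$ with the following property. After changing $o(n^2)$ edges, $K_0\cup I_0$ is a component consisting of the clique $K_0$ joined to the independent set $I_0$.*

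*Proof.* By Lemmas 2.3 and 3.5, deleting $o(n)$ vertices and $o(n^2)$ edges gives a reduced system with $a+b=2\sqrt2-1+o(1)$. We keep the notation of Lemma 3.4.

By (7), we have $b=q+o(1)$ and $\int_Bx_ws_w=o(1)$. Since $x_w\ge s_w$, there are $o(n^2)$ edges between $A$ and $B$. Put
$$r_v=\delta_v+\mu_B(v)-\theta_v=\mu(C')-\mu(N(v)\cap C)\ge0 .$$
Summing the identity in (5) gives
$$\int_{C'}\delta_v+\int_A\Big(r_v+\theta_v\Big(1-\frac\varepsilon{g_v}\Big)\Big)\le b(1+a-b)-1+\int_A\mu_B(v)=o(1),$$
and all terms on the left are nonnegative. Each neighbour of $v$ in $B^+$ contributes at least $(m-y)/\rho$ to $\delta_v$, and each neighbour in $C''$ contributes at least as much to $r_v$. As $m-y>0.09$, there are $o(n^2)$ edges between $A^+$ and $B^+$.

Let $\eta\to0$ slowly, and put $K_0=\{v\in A^+:\delta_v\le\eta\}$ and $I_0=A^+\setminus K_0$. Almost every vertex of $K_0$ is adjacent to almost all of $A^+$. Almost every $v\in I_0$ lies in $A$ and has $\theta_v\ge\eta/2$ and $g_v-\varepsilon=o(\eta)$. Since $g_v-\varepsilon\ge\int_{u\in N^+(v)}\delta_u$, such a vertex has $o(n)$ out-neighbours in $I_0$. So $I_0$ spans $o(n^2)$ edges.

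Finally, put $k_0=|K_0|/\rho$. Almost every $v\in K_0\cap A$ has $\sigma_v=1-o(1)$, so $k_0\le b+o(1)$. On the other hand, $1=\mu(A^+)\le k_0+k_0(a-k_0)+o(1)$, which forces $k_0\ge b-o(1)$. ∎

Let $H$ be any graph that differs from $G$ in $o(n)$ vertices and $o(n^2)$ edges. From now on we scale its eigenvector so that $\mu(V(H))=1$; in particular all entries are at most $1$.

The graph described in Lemma 3.6 has a gap of order $n$ below its largest eigenvalue, and the perturbation has norm $o(n)$. So, up to an error of norm $o(\sqrt n)$, the vector $x$ equals $1$ on $K_0$, $q$ on $I_0$ and $0$ elsewhere. Consequently, uniformly in $v$,
$$\|x\|^2=(1+o(1))\frac{\rho}{2\gamma},\qquad x_v=\frac{|N(v)\cap K_0|+q|N(v)\cap I_0|}{\rho}+o(1).\tag{8}$$
By Lemma 3.1, a deletion of bounded cost $\ell$ lowers $\rho$ by at most $2\gamma\ell+o(1)$.

Let $P$ be the set of vertices whose entry in $G$ exceeds $0.6$, and put $Q=V(G)\setminus P$. The set $P$ differs from $K_0\cup I_0$ in $o(n)$ vertices. Any two vertices of $P$ have at least two common neighbours, so every edge of $G[P]$ has an orientation with a witness in $Q$.

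A *labelled subgraph* is a subgraph $H\subseteq G$, missing at most one vertex and $o(n^2)$ edges, in which each edge of $H[P]$ is oriented and labelled with a vertex of $Q$ that is a witness in $H$. In particular $G$ itself can be labelled. Each vertex of $T_w$ has only one neighbour in $N(w)$, so
$$|T_w|\,|N(w)\cap K_0|=o(n^2),\qquad |T_w\cap K_0|\,|N(w)\cap P|=o(n^2).\tag{9}$$

**Lemma 3.7.** *Let $H$ be a labelled subgraph. Deleting some set $R$ of $o(n)$ vertices, together with the arcs they label, gives a graph $H'$ on $K\cup I\cup W$. Here $K=\{v_1,\dots,v_k\}$ and $I$ lie in $P$, the set $W=\{w_1,\dots,w_k\}$ lies in $Q$, and the following hold.*

*(i) The only neighbour of $w_i$ in $K$ is $v_i$.*

*(ii) For the eigenvectors of both $H$ and $H'$, the entries exceed $0.94$ on $K$, exceed $0.7$ on $I$, and are below $0.05$ on $W$. Every neighbour of $w_i$ other than $v_i$ has entry below $0.82$.*

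*(iii) Let $t$ be the number of edges of $S_{|H'|,k}$ missing from $H'$. Then $H'$ has at most $3t$ edges outside $S_{|H'|,k}$, and for some constant $c'>0$,*
$$\rho(H)\le\lambda(|H|)-c'(|R|+t/n)+o(1).$$

*Proof.* Repeatedly delete a set $Z$ of at most three vertices, with the arcs it labels, whenever the cost is at most $|Z|/2-0.001$. As long as only $o(n)$ vertices have been deleted, each step raises $\rho(H')-\gamma|H'|$ by at least $0.001$, where $H'$ is the current graph.

The graph $H'[P]$, with the remaining vertices of $Q$ added as isolated vertices, is a system. Lemmas 3.5 and 3.6 therefore give $\rho(H')\le\gamma|H'|+o(n)$. So the process stops after $o(n)$ steps. Let $x$ be the eigenvector of the final graph. Every remaining $u\in P$ has $x_u^2>0.499$.

Let $w\in Q$ remain, and put $h=\mu(T_w)$. Then $x_w\le0.6+o(1)$ and $x_w^2+2h>0.499$, so $h>0.06$. If $x_w\ge0.01$, then (9) shows that $N(w)$ and $T_w$ each contain only $o(n)$ vertices of $K_0$. In that case $x_w+h\le1-q+o(1)$, which forces $x_w<0.045$. Thus always $x_w<0.045$ and $h>0.248$.

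Let $v$ have the largest entry among the heads of the arcs labelled $w$. The tails of the arcs labelled $w$ with other heads are nonadjacent to $v$. So deleting $\{v,w\}$ costs at most $x_v^2+x_w^2+2x_v(1-x_v)$. As this exceeds $0.999$, we get $x_v>0.944$.

The tails of the arcs into $v$ labelled $w$ thus have measure at least $0.248-0.056>0.19$. They are nonadjacent in $H$ to every other neighbour of $w$, so such a neighbour has entry at most $0.81+o(1)$. If two vertices $w,w'$ gave the same $v$, then deleting $\{v,w,w'\}$ would cost less than $1.3$, which is impossible. Pairing each $w$ with its $v$ and using (8), we obtain (i) and (ii).

For (iii), we charge each edge of $H'$ outside $S_{|H'|,k}$ to a missing edge.

- An arc $u\to u'$ inside $I$ with label $w_i$ is charged to $uv_i$.
- An edge $uw_i$ with $u\in I$ is charged to $uv_i$ if that edge is missing. Otherwise $uv_i$ must be an arc $v_i\to u$ with some label $w_j$, and we charge $uw_i$ to $v_iv_j$.
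- An edge $w_iw_j$ is charged to $v_iv_j$, since neither orientation of $v_iv_j$ has a witness in $W$.

A missing edge $uv_i$ receives at most one charge, of weight at most $0.82x_u$, where the weight of an edge is the product of the entries at its ends. A missing edge $v_iv_j$ receives at most three charges, each of weight at most $0.05$. By (ii) and (8), we get $\rho(S_{|H'|,k})\ge\rho(H')+\Omega(t/n)$. Lemma 3.2 and the gain from the deletions complete the proof. ∎

**Proof of Theorem 1.2.** Apply Lemma 3.7 to $G$. Then $|R|=o(n)$ and $t=o(n^2)$. Moreover $k=|Q|-o(n)=(q\gamma+o(1))n$, and $q\gamma=\frac{4+\sqrt2}{14}$. ∎

So far we have used only that the edges of $G$ are critical. The next lemma uses that any two vertices are within distance two.

**Lemma 3.8.** *Suppose that $\rho(G)\ge\lambda(n-1)-o(1)$. Then $\sum_{uv\in E(G[Q])}x_ux_v=o(n)$, and some $z\in Q$ has the following properties.*

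*(a) $x_z=o(1)$, and $z$ is adjacent to all but $o(n)$ vertices of $Q$.*

*(b) For every $v\in N(z)\cap P$, some $w\in Q\setminus\{z\}$ has $N(w)\cap P=\{v\}$.*

*Proof.* Apply Lemma 3.7 to $G$. Now $|R|=O(1)$ and $t=O(n)$. Hence $O(n)$ edges of $G$ meet $W$ or lie inside $I$. With $O(n)$ exceptions, every pair $uv_i$ with $u\in I$, and every pair $v_iv_j$, is an arc into some vertex $v_l$ with label $w_l$.

Fix a small $\eta>0$. Move to $R$ every vertex with at least $\eta n$ neighbours in $W$, every $w_i$ of degree at least $\eta n$, and every vertex of $I$ with at least $\eta n$ neighbours in $I$. Always move $v_i$ and $w_i$ together. The set $R$ stays bounded, and every remaining $w_i$ has $x_{w_i}=O(\eta)$. Thus $\sum_{uv\in E(G[Q])}x_ux_v=O(\eta n)$.

We pass to a subsequence on which $|R|$ is constant and the quantities below converge, and we use the same letters for their limits. Implied constants do not depend on $\eta$.

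For $z\in R$, let $\alpha_z,\alpha'_z,\xi_z$ be the proportions of $K$, $I$, $W$ adjacent to $z$. If $z$ is adjacent to $u$ and $w_i$, then $w_i$ is not a witness of $u\to v_i$. Hence $\xi_z\alpha_z'=0$, and $z$ is adjacent to both $v_i$ and $w_i$ for only $O(\sqrt n)$ indices $i$. In particular
$$\xi_z\alpha'_z=0,\qquad \alpha_z+\xi_z\le1,\qquad x_z=q\alpha_z+(1-q)\alpha'_z .\tag{10}$$
Only $O(\eta n^2)$ pairs of $W$ are adjacent or have a common neighbour outside $R$. Since $G$ has diameter two,
$$\sum_{z\in R}\xi_z^2\ge1-O(\eta).\tag{11}$$

For $w\in R\cap Q$, say that $w$ is *free at* $u\in I$ if no arc from $u$ into $P\setminus K$ has label $w$. Let $p_w$ be the proportion of $I$ at which $w$ is free, and let $\tau_w$ be the proportion of $K$ lying in $T_w$.

**Step 1: a spectral inequality.** Form $G'$ from $G$ as follows. Delete all edges meeting $W$ except the edges $v_iw_i$. Delete all arcs inside $P\setminus K$ with labels in $W$. Then add all missing edges between $K$ and $P$.

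Charge a deleted arc with tail $u$ and label $w_i$ to the new edge $uv_i$. Let $\nu'k$ be the number of charged new edges, and let $\nu$ be the average number of uncharged new edges at a vertex of $K$. By Lemma 3.7(ii),
$$x^T(A(G')-A(G))x\ge(0.88\nu+0.14\nu')k-O(\eta n).$$
So (8) gives $\rho(G')\ge\rho(G)+\gamma(1.2\nu+0.1\nu')-O(\eta)$.

Deleting $R$ and the edges inside $I$ from $G'$ leaves $S_{n-|R|,k}$. Let $\ell$ be the cost of this deletion. We bound the contributions to $2\ell$.

- Let $v\in R\cap P$ be adjacent in $G'$ to a proportion $\pi$ of $I$. It contributes $2(q+(1-q)\pi)^2\le1+\pi$. All but $|R|$ of its edges to $I$ are arcs into $v$ with labels in $R$.
- The entries on $I$ are at most $q+O(\eta)$. So each arc inside $I$ contributes at most $1/|I|$, and its label lies in $R$.
- A vertex $w\in R\cap Q$ contributes $2x_w^2$.

Therefore $2\ell\le|R\cap P|+\sum_w(1-p_w+2x_w^2)$, where $w$ ranges over $R\cap Q$. Since $\rho(G')\le\lambda(n)-\gamma|R|+2\gamma\ell+o(1)$ and $\rho(G)\ge\lambda(n)-\gamma-o(1)$, we obtain
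$$1.2\nu+0.1\nu'+\sum_w(p_w-2x_w^2)\le1+O(\eta).\tag{12}$$

**Step 2: a count.** We show that
$$\sum_{z\in R}\xi_z\le\nu+\sum_wp_w(\xi_w+\tau_w).\tag{13}$$
Choose $i$ and $u\in I$ independently and uniformly, and ignore events of probability $o(1)$. We give an image to each $z\in R$ adjacent to $w_i$.

If $z\in P$, its image is $z$ itself. In this case $zv_i$ is an uncharged new edge, and $z$ is nonadjacent to $u$ by (10). If $z\in Q$ is free at $u$, its image is again $z$.

Otherwise some arc $u\to v$ with $v\in P\setminus K$ has label $z$. As $z$ is a common neighbour of $v$ and $w_i$, no arc leaving $v$ has label $w_i$. If $vv_i$ is missing, it is uncharged, and we take $v$ as the image. If $vv_i$ is present, we may assume that it is an arc $v_i\to v$, because at most $|R|$ arcs leaving $v$ have labels in $R$. Let $w'$ be its label.

- If $w'=w_j$, then $v_iv_j$ is an uncharged new edge, and we take $v_j$ as the image.
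- If $w'\in R$, we take $w'$ as the image. This vertex is nonadjacent to $w_i$, since it witnesses $v_i\to v$. It is free at $u$, since $v\in N(u)\cap N(w')$ and the arc $u\to v$ has another label.

By (W1) and the nonadjacencies just noted, the images are distinct. Each is either the other end of an uncharged new edge at $v_i$, or a vertex $w$ that is free at $u$ and satisfies $w\in N(w_i)$ or $v_i\in T_w$. Taking expectations gives (13).

**Step 3: comparison.** Every $w\in R\cap Q$ satisfies
$$p_w(\xi_w+\tau_w)\le p_w-2x_w^2.\tag{14}$$
Indeed, $\xi_w+\tau_w\le1$, since $v_i\in T_w$ implies $w\notin N(w_i)$. This settles the case $x_w=0$. If $x_w>0$, then $\tau_w=0$ by (9), and we use (10).

- If $\alpha_w=0$, then $\xi_w=0$ and $2x_w^2\le\alpha'_w\le p_w$.
- If $\alpha_w>0$, then $p_w=1$ by (9). Either $\xi_w=0$ and $2x_w^2\le0.72$, or $\alpha'_w=0$ and $2x_w^2=\alpha_w^2\le1-\xi_w$.

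Combining (12)–(14) gives $\sum_z\xi_z+0.2\nu+0.1\nu'\le1+O(\eta)$. By (11), we have $\nu+\nu'=O(\eta)$, and some $z$ has $\xi_z\ge1-O(\eta)$. Then $x_z=O(\eta)$ by (10), so $z\in Q$.

For all but $O(\eta n)$ indices $i$, the vertex $v_i$ is adjacent to the rest of $P$ and $w_i$ is adjacent to $z$. Let $v\in N(z)\cap P$. For such $i$, the vertex $w_i$ cannot witness $v\to v_i$, and labels in $R$ account for at most $|R|$ arcs leaving $v$. So some such edge is an arc $v_i\to v$. Its label $w$ differs from $z$ and satisfies $N(w)\cap P=\{v\}$. This proves (b). Letting $\eta\to0$ slowly gives the other claims. ∎

**Proof of Theorem 1.3.** Let $G$ be extremal. By Lemmas 2.1 and 3.2, we have $\rho(G)\ge\lambda(n-1)-O(1/n)$. Fix a labelling of $G$, and take $z$ from Lemma 3.8.

Let $H$ arise from $G$ by deleting $z$ and all edges inside $Q$. This costs $o(1)$, so $\rho(H)\ge\lambda(n-1)-o(1)$. By Lemma 3.8(b), every arc labelled $z$ has another witness in $H$, so $H$ is a labelled subgraph. Lemma 3.7 applied to $H$ gives $R=\varnothing$ and $t=o(n)$. Thus $V(G)=K\cup I\cup W\cup\{z\}$, and there are $o(n)$ edges between $I$ and $W$. By (8), the bounds of Lemma 3.7(ii) also hold for the eigenvector $x$ of $G$.

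We return to the labelling of $G$. By Lemma 3.8(b), the vertex $z$ has no neighbour in $I$. By the same lemma, if $z$ is adjacent to $v_j$, then $w_j$ has no neighbour in $I$.

If $w_iw_j$ is an edge, then $v_iv_j$ is missing or is an arc labelled $z$. An arc with tail $v_i$ can have label $z$ only if $zw_i$ is missing, which happens for $o(n)$ indices $i$. Hence $W$ spans $o(n)$ edges. A vertex $w_i$ nonadjacent to $z$ would then be within distance two of only $o(n)$ vertices of $W$. So $z$ is adjacent to all of $W$, and no arc with tail in $K$ has label $z$.

It follows that every arc labelled $z$ goes from $I$ to a vertex $v_j$ for which $w_j$ has no neighbour in $I$. The three charging rules of Lemma 3.7 therefore remain valid for $G-z$.

If $z$ has a neighbour in $K$, call it $v_1$. Charge every further edge $zv_j$ to $v_1v_j$. This edge is missing, because $z$ prevents both of its orientations from having a witness.

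Now every edge of $G$ outside $F_{n,k}$ is charged to an edge of $F_{n,k}$ missing from $G$. By Lemma 3.7(ii) and $x_z=o(1)$, each missing edge has larger weight than the total charged to it. If $G\ne F_{n,k}$, then
$$x^TA(F_{n,k})x>x^TA(G)x,$$
so $\rho(F_{n,k})>\rho(G)$. By Lemma 2.1 this contradicts the choice of $G$. Hence $G\cong F_{n,k}$, and Lemma 3.2 gives the values of $k$ and $\rho(G)$. ∎
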